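\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\mS}{\mathscr{S}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\lap}{\lessapprox}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\meas}{meas}
\newenvironment{psmall}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}

\title{A short proof of Pascadi's bounds for sums of Kloosterman fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

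\begin{abstract}
Pascadi recently saved a factor of $N^{1/12}$ in bilinear forms with Kloosterman
fractions, and $N^{1/12}A^{1/3}$ in the corresponding trilinear forms, by means of
the Kuznetsov formula and a new large sieve for exceptional Maass forms. We prove
both results, in their full ranges, without spectral theory. The only deep input is
Weil's bound. For small $A$, the argument improves the trilinear saving to
$N^{1/12}A^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
For a nonzero integer $a$ and complex sequences $(\alpha_m)$, $(\beta_n)$, we are
interested in the sum
\[
 \sum_{\substack{m,n\le N\\(m,n)=1}}\alpha_m\beta_n\,e\Big(a\frac{\bar m}{n}\Big),
\]
in which $e(t)=e^{2\pi it}$ and $\bar m$ is the inverse of $m$ modulo $n$.
Cauchy--Schwarz bounds it by $\|\alpha\|\|\beta\|N$, with $\ell^2$ norms. For fixed
$a$, Duke--Friedlander--Iwaniec \cite{DFI97} lowered the exponent of $N$ to $47/48$
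by amplification, and Bettin--Chandee \cite{BC} refined their method to reach
$19/20$. Both arguments end with Weil's bound. The later exponents $15/16$ of
Dong--Robles--Zeindler \cite{DRZ} and $11/12$ of Pascadi \cite{Pa} rest on the
Kuznetsov formula and the spectral large sieve of Deshouillers--Iwaniec \cite{DI}.
To deal with exceptional eigenvalues, Pascadi also uses a density theorem and proves
a new large sieve inequality on average over the level.

We show that none of this spectral machinery is needed. Our first result is
\cite[Theorem~1.1]{Pa}.

\begin{theorem}\label{thm:bi}
Let $N\in\Z_+$, and let $a$ be a nonzero integer with $|a|\ll N^{4/3}$. Then for
all complex sequences $(\alpha_m)$, $(\beta_n)$,
\[
 \sum_{\substack{m,n\le N\\(m,n)=1}}\alpha_m\beta_n\,e\Big(a\frac{\bar m}{n}\Big)
 \ll\|\alpha\|\|\beta\|N^{11/12+o(1)}.
\]
\end{theorem}

With an extra sum over the numerator, we obtain somewhat more than was known.

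\begin{theorem}\label{thm:tri}
Let $N,A\in\Z_+$ with $A\ll N^{1/14}$. Then for all complex sequences
$(\alpha_m)$, $(\beta_n)$, $(\nu_a)$,
\[
 \sum_{\substack{m,n\le N\\(m,n)=1}}\sum_{a\le A}
 \alpha_m\beta_n\nu_a\,e\Big(a\frac{\bar m}{n}\Big)
 \ll\|\alpha\|\|\beta\|\|\nu\|N^{o(1)}\big(N^{11/12}+N^{9/10}A^{2/5}\big).
\]
\end{theorem}

In this range the last factor is $\ll N^{11/12}A^{1/6}$, so Theorem~\ref{thm:tri}
contains \cite[Theorem~1.2]{Pa}. For $A\le N^{1/24}$ it saves the full factor
$A^{1/2}$, a possibility raised in a footnote to \cite[\S1.3]{Pa}. Both theorems
are special cases of the following one.

\begin{theorem}\label{thm:gen}
Let $N,A\in\Z_+$, $\vartheta\in\Z\setminus\{0\}$ and $L>0$ satisfy
\begin{equation}\label{eq:hyp}
 N^{1/7}\ll L\ll N^{1/6},\qquad A^4L^5\ll N,\qquad |\vartheta|A^9L^{16}\ll N^4 .
\end{equation}
Then for all complex sequences $(\alpha_m)$, $(\beta_n)$, $(\nu_a)$,
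\[
 \sum_{\substack{m,n\le N\\(m,n)=1}}\sum_{a\le A}
 \alpha_m\beta_n\nu_a\,e\Big(\vartheta a\frac{\bar m}{n}\Big)
 \ll\|\alpha\|\|\beta\|\|\nu\|\frac{N^{1+o(1)}}{\sqrt L}.
\]
\end{theorem}

Pascadi also gives estimates for unequal lengths and for $A>N^{1/14}$, which depend
on the Kim--Sarnak bound and enter his applications. We do not reprove those.

\subsection{Informal outline}
Take $A=1$ and ignore common factors. As in \cite{DFI97,BC,Pa}, we amplify with
primes of size $L$, switch divisors, and apply Cauchy--Schwarz twice. The resulting
second moment has a diagonal of size $N^2L^2$ and about $L^6$ off-diagonal terms.
A linear change of variables puts each of the latter in the form
\begin{equation}\label{eq:model}
 \sum_{\substack{(c;d)\in\Lambda\text{ primitive}\\ c,d\asymp X}}
 e\Big(h\frac{\bar d}{c}\Big),\qquad X=NL^2,\quad h\ll|\vartheta|L^4,
\end{equation}
where $\Lambda\subset\Z^2$ is a lattice of index $q\approx L^6$. To allow
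$L=N^{1/6}$, we need \eqref{eq:model} to be $O(X)$ on average.

We do not complete this sum. For any factorization $X=RY$, it is essentially $Y^2$
times the average, over a horocycle segment at height $Y^{-2}$, of a Poincar\'e
series of level $q$ formed from vectors of length $R$. If $|h|\le R^2$, this series
does not oscillate at unit scale, so we can thicken the segment and use
Cauchy--Schwarz on $\Gamma_0(q)\backslash\SL_2(\R)$. By Weil's bound, the series
has $L^2$ norm $O(R)$ for $R\le q$. By the divisor bound, the thickened segment has
little self-overlap for $Y^2\le q$, on average over our lattices. Under these
conditions we get $O(RY)=O(X)$. They can all be met when $X\le q^{3/2}$ and
$|h|\le q^2$, that is, when $N\le L^7$ and $|\vartheta|\le L^8$.

The closest precedent for this step is the work of Grimmelt--Merikoski
\cite{GM1,GM2}. They bypass the Kuznetsov formula by applying Cauchy--Schwarz to
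the spectral expansion of an automorphic kernel, and reach weighted matrix counts
like our $\kappa$ in Proposition~\ref{prop:lattice}. Absorbing the average over
levels by the divisor bound is an idea from \cite{GM2} and \cite[\S4]{Pa}. The
unfolding of inner products of Poincar\'e series is classical \cite{Se}, and such
series were applied to Weyl sums in \cite{DFI95}. Thickening an orbit by a Sobolev
inequality is also standard; see for instance \cite{Ve}.

\subsection{Some technical highlights}
From \cite{Pa} we borrow the amplification by residue classes (attributed there to
Maynard), and the ideas of keeping both numerators inside the second
Cauchy--Schwarz, of making the complementary divisor smaller than $L$, and of
separating the two amplifying primes. Three changes shorten the reduction to
\eqref{eq:model}.
\begin{itemize}
\item[$(i)$.] We truncate the ratio $m/n$ instead of $m$. All size conditions then
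cut out a sector, so no separation of variables is required.
\item[$(ii)$.] Common factors of the two variables $n_1,n_2$ are recorded by one
integer $g$. Like Pascadi, we fix a residue class before the second
Cauchy--Schwarz, but ours is the ratio of the amplifying primes modulo $g$. All
coprimality conditions then merge into the primitivity of one lattice vector.
\item[$(iii)$.] The usual decoupling by a random partition replaces the box
decomposition of \cite{Pa}.
\end{itemize}

\subsection{General notation}
We write $n\sim N$ for $N<n\le2N$. Greatest common divisors and least common
multiples are denoted by $(m,n)$ and $[m,n]$, and row vectors by $(c;d)$. Such a
vector is primitive if $(c,d)=1$. The notation $g\mid n^\infty$ means that all
prime factors of $g$ divide $n$, and $\tau$ is the divisor function. A bound
containing $x^{o(1)}$ holds with $O_\varepsilon(x^\varepsilon)$ in its place for
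each $\varepsilon>0$, and $U\lap V$ abbreviates $U\ll N^{o(1)}V$. For a matrix
$\sigma$, $\|\sigma\|$ is the largest absolute value of an entry. We fix a smooth
$\Phi\ge0$ supported in $[\frac12,3]$ and equal to $1$ on $[1,2]$.

\section{Preliminaries}

\subsection{Standard arithmetic tools}
We use the divisor bound freely, as well as the reciprocity law
$\bar m/n+\bar n/m\equiv 1/(mn)\pmod 1$.

\begin{lemma}[Weil's bound; see {\cite[Corollary 11.12]{IK}}]\label{lem:weil}
For $h,h'\in\Z$ and $c\in\Z_+$, the sum
$S(h,h';c)=\sum_{d\bmod c,\ (d,c)=1}e((h\bar d+h'd)/c)$ satisfies
$|S(h,h';c)|\le\tau(c)(h,h',c)^{1/2}c^{1/2}$.
\end{lemma}

\begin{lemma}[Divisor sums]\label{lem:div}
For $u\in\Z_+$ and $J\ge1$, one has
\[
 \#\{g\le J: g\mid u^\infty\}\ll(uJ)^{o(1)},\qquad
 \sum_{j\le J}\frac{(u,j)^{1/2}}{j^{1/2}}\ll\tau(u)\sqrt J .
\]
\end{lemma}
\begin{proof}
The first quantity is at most
$J^\varepsilon\prod_{p\mid u}(1-p^{-\varepsilon})^{-1}\ll_\varepsilon(uJ)^\varepsilon$.
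The second is at most $\sum_{t\mid u}\sum_{i\le J/t}i^{-1/2}$.
\end{proof}

For a lattice $\Lambda\subset\Z^2$, put
$\Gamma_\Lambda=\{\gamma\in\SL_2(\Z):\Lambda\gamma=\Lambda\}$. For
$\Lambda=q\Z\times\Z$ this is the group $\Gamma_0(q)$ of matrices whose lower left
entry is divisible by $q$.

\begin{lemma}[Lattices with a primitive vector]\label{lem:lat}
Let $\Lambda\subset\Z^2$ be a lattice of index $q$ containing a primitive vector.
Then $\Lambda=(q\Z\times\Z)\gamma_0$ and
$\Gamma_\Lambda=\gamma_0^{-1}\Gamma_0(q)\gamma_0$ for some $\gamma_0\in\SL_2(\Z)$.
If $\Lambda$ is the intersection of lattices $\Lambda_i\subset\Z^2$ of indices
$q_i$, then $q$ is the least common multiple of the $q_i$, and
$q_i\mid\det(v\gamma,v)$ for all $v\in\Lambda_i$ and $\gamma\in\Gamma_\Lambda$.
\end{lemma}
\begin{proof}
After a change of basis, the primitive vector is $(0;1)$. Then
$\Lambda=q\Z\times\Z$ and $\Lambda_i=q_i\Z\times\Z$, and all claims are clear.
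\end{proof}

\begin{lemma}[Counting matrices]\label{lem:count}
For $T\ge1$, with $\gamma$ running over $\SL_2(\Z)$, one has
\[
 \sum_{\|\gamma\|\le T,\ \tr\gamma=\pm2}\|\gamma\|^{-1}
 +\sum_{\|\gamma\|\le T}\|\gamma\|^{-2}\ll T^{o(1)}.
\]
If $\tr\gamma\ne\pm2$, then $\det(v\gamma,v)\ne0$ for every nonzero $v\in\Z^2$.
\end{lemma}
\begin{proof}
There are $\ll T^{1+o(1)}$ matrices $\begin{psmall}a&b\\c&d\end{psmall}$ of norm at
most $T$ with a given trace. Indeed, $a$ determines $d$, and then $bc=ad-1$ has
$T^{o(1)}$ solutions, except for at most two values of $a$, for which it has
$O(T)$. Dyadic summation gives the first claim. For the second, a rational
eigenvalue of $\gamma$ must be $\pm1$.
\end{proof}

\subsection{Calculus on \texorpdfstring{$\SL_2(\R)$}{SL2(R)}}\label{sec:calc}
Let $G=\SL_2(\R)$, with elements $\sigma=\begin{psmall}a&b\\c&d\end{psmall}$.
Lebesgue measure in the coordinates $a/c,c,d$ is a left and right Haar measure on
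$G$. The ball $\|\sigma\|\le T$ has measure $O(T^2)$, and is empty if $T<\frac12$.
A basis of the left-invariant vector fields is
\[
 D_1=a\partial_b+c\partial_d,\qquad
 D_2=a\partial_a-b\partial_b+c\partial_c-d\partial_d,\qquad
 D_3=b\partial_a+d\partial_c .
\]
They send $c$ and $d$ to linear forms in $c,d$, and
\begin{equation}\label{eq:der}
 D_1(a/c)=D_2(a/c)=0,\qquad D_3(a/c)=-1/c^2 .
\end{equation}
Fix a compact neighbourhood $\Omega$ of the identity such that
$\|\sigma-1\|\le\frac12$ for all $\sigma\in\Omega\Omega^{-1}$. Every smooth
function $P$ on $G$ satisfies the Sobolev inequality
\begin{equation}\label{eq:sob}
 |P(\sigma)|\ll\sum_D\int_{\sigma\Omega}|DP|,
\end{equation}
where $D$ runs over the products of at most three of the $D_i$, including the empty
product. For $\sigma=1$, multiply $P$ by a cutoff and apply the fundamental theorem
of calculus in each of three local coordinates. The general case follows by left
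translation.

\section{From Kloosterman fractions to lattice sums}\label{sec:red}

\subsection{Setup}
Assume \eqref{eq:hyp}, let $N$ be large, and normalize
$\|\alpha\|=\|\beta\|=\|\nu\|=1$, the sequences being zero outside their ranges.
We must show that the sum in Theorem~\ref{thm:gen} is $\lap N/\sqrt L$. Since
$N\ll L^7$, the hypotheses give
\begin{equation}\label{eq:small}
 A^2\ll L,\qquad |\vartheta|A^3L^2\ll N^2 .
\end{equation}
In particular $A<L$.

In the terms with $m<n$, reciprocity replaces $e(\vartheta a\bar m/n)$ by
$e(-\vartheta a\bar n/m)$ with an error
$\ll\min(1,|\vartheta|A/(mn))\le(|\vartheta|A/(mn))^{1/2}$. These errors add up to
$\lap|\vartheta|^{1/2}A\ll N/L$. By symmetry, it is therefore enough to treat the
terms with $m\ge n$; the term $m=n=1$ is negligible. We may also restrict $\beta$
to a dyadic range $n\sim N_1$ with $N_1\le N$.

Any set of $J$ values of $n$ contributes at most $\sqrt{NJA}$, which is acceptable
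if $J\lap N/(AL)$. This disposes of the ranges $N_1\ll N/(AL)$, and of the at most
$A\tau(|\vartheta|)$ integers $n$ with $n/(n,\vartheta)\le A$. In view of
\eqref{eq:small}, we may thus assume that
\begin{equation}\label{eq:wlog}
 N_1\ge\frac{N}{AL},\qquad N_1^2\ge7|\vartheta|A,\qquad
 \frac n{(n,\vartheta)}>A\ \text{ whenever }\beta_n\ne0 .
\end{equation}
Define
\[
 F(m,n)=\beta_n\sum_{a\le A}\nu_a\,e\Big(\vartheta a\frac{\bar m}n\Big)
 \qquad\text{if }(m,n)=1\text{ and }1\le\frac mn\le\frac N{N_1},
\]
and $F(m,n)=0$ otherwise. Note that $F(m,n)=0$ for $m>2N$. The sum that remains is
\[
 \mS_1=\sum_{m\le N}\alpha_m\sum_{n\sim N_1}F(m,n).
\]

\subsection{The first Cauchy--Schwarz}
Let $\mL$ be the set of primes in $(L,\frac32L]$ not dividing $\vartheta$, and let
$\mL_m$ consist of those which do not divide $m$ either. For $m\le N$ we have
$|\mL_m|\gg L/\log L$, because $\vartheta m$ has $O(1)$ prime factors larger than
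$L$.

\begin{proposition}\label{prop:first}
One has $|\mS_1|^2\lap N^2/L+(N/L^2)|\mS_2|$, where
\[
 \mS_2=\sum_{m\ge1}\ \sum_{\ell_1,\ell_2\in\mL_m}\
 \sum_{\substack{n_1,n_2\sim N_1\\ m\mid\ell_1n_1-\ell_2n_2\ne0}}
 F(m,n_1)\bar{F(m,n_2)} .
\]
\end{proposition}
\begin{proof}
Sort the pairs $\ell\in\mL_m$, $n\sim N_1$ by the class of $\ell n$ modulo $m$.
Cauchy--Schwarz gives
\[
 |\mS_1|^2\le\sum_{m\le N}\Big|\sum_nF(m,n)\Big|^2
 \lap\frac N{L^2}\sum_{m\ge1}\sum_{z\bmod m}
 \bigg|\sum_{\substack{\ell\in\mL_m,\ n\sim N_1\\ \ell n\equiv z\bmod m}}F(m,n)\bigg|^2 .
\]
On expanding the square we get $\mS_2$ and the terms with $\ell_1n_1=\ell_2n_2$.
By the divisor bound, the latter add up to
\[
 \lap L\sum_n\sum_{m\le2N}|F(m,n)|^2
 \ll L\sum_n|\beta_n|^2\frac Nn\sum_{x\bmod n}
 \Big|\sum_{a\le A}\nu_a\,e\Big(\frac{\vartheta ax}n\Big)\Big|^2\le LN ,
\]
since the integers $\vartheta a$ are distinct modulo $n$ by \eqref{eq:wlog}.
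\end{proof}

\subsection{Switching divisors and the second Cauchy--Schwarz}
Let $\mL=\mL'\sqcup\mL''$ be a partition, let $1\le g<L$ be an integer, and put
$K=L/g$. For $0\le\rho<g$ and $n_1,n_2\in\Z_+$, define
\[
 T_\rho(n_1,n_2)=
 \sum_{\substack{\ell_1\in\mL',\ \ell_2\in\mL''\\ \ell_1\equiv\rho\ell_2\bmod g}}\
 \sideset{}{^*}\sum_{1\le|k|<K}\ \sum_{a_1,a_2\le A}\nu_{a_1}\bar{\nu_{a_2}}\,
 e\Big(\vartheta b\frac{\bar m}{\ell_2n_2}\Big),
\]
where $b=a_1\ell_1-a_2\ell_2$, and the star imposes the conditions
\begin{equation}\label{eq:star}
 m:=\frac{\ell_1n_1-\ell_2n_2}{gk}\in\Z,\qquad (\ell_1km,\ell_2n_2)=1,\qquad
 1\le\frac m{n_1},\frac m{n_2}\le\frac N{N_1}.
\end{equation}

\begin{proposition}\label{prop:second}
For some partition and some $g$ as above, one has
$|\mS_2|\lap NL+(g\mS_3)^{1/2}$, where
\[
 \mS_3=\sum_{0\le\rho<g}\ \sum_{\frac12\le n_1/n_2\le2}
 \Phi\Big(\frac{n_2}{N_1}\Big)|T_\rho(n_1,n_2)|^2 .
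\]
\end{proposition}
\begin{proof}
Consider a term of $\mS_2$ in which $(m,n_1n_2)=1$ and $1\le m/n_i\le N/N_1$; all
other terms vanish. With $n^*=\max(n_1,n_2)\le m$, both products $\ell_in_i$ lie in
$(\frac12Ln^*,\frac32Ln^*]$, so they differ by less than $Lm$. Hence there is a
unique way to write
\[
 \ell_1n_1-\ell_2n_2=gkm,\qquad g\mid n_2^\infty,\quad (k,n_2)=1,\quad
 1\le g|k|<L .
\]
Neither $\ell_1$ nor $\ell_2$ divides $gkm$. It follows that
$\ell_1\nmid\ell_2n_2$, that \eqref{eq:star} holds, and that $g\mid n_1^\infty$.
Conversely, \eqref{eq:star} implies $(k,n_2)=1$ and $(m,\ell_1n_1\ell_2n_2)=1$. So
we may sum over $g$ and $k$ in place of $m$.

We have $\bar{n_1}\equiv\ell_1\bar{\ell_2n_2}\pmod m$, so two applications of
reciprocity give
\[
 a_1\frac{\bar m}{n_1}-a_2\frac{\bar m}{n_2}\equiv
 b\frac{\bar m}{\ell_2n_2}+\frac{a_1}{mn_1}-\frac{a_1\ell_1}{m\ell_2n_2}\pmod 1 .
\]
The last two fractions are $O(A/N_1^2)$. Since $m$ divides
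$\ell_1n_1-\ell_2n_2\neq0$, dropping them changes $\mS_2$ by
$\lap N_1L^2A\cdot|\vartheta|A/N_1^2\ll NL$, by \eqref{eq:wlog} and
\eqref{eq:small}.

Every term has $\ell_1\ne\ell_2$, so it satisfies $\ell_1\in\mL'$,
$\ell_2\in\mL''$ for exactly a quarter of all partitions. By averaging, there is a
partition for which
\[
 |\mS_2|\lap NL+\sum_{g<L}\
 \sum_{\substack{n_1,n_2\sim N_1\\ g\mid n_1^\infty,\ g\mid n_2^\infty}}
 |\beta_{n_1}\beta_{n_2}|\sum_{0\le\rho<g}|T_\rho(n_1,n_2)| .
\]
By Cauchy--Schwarz, each $g$ contributes at most
$(g\mS_3)^{1/2}\sum_{n:\,g\mid n^\infty}|\beta_n|^2$. Finally,
Lemma~\ref{lem:div} gives $\sum_{g<L}\sum_{n:\,g\mid n^\infty}|\beta_n|^2\lap1$.
\end{proof}

We fix this partition and this $g$. Theorem~\ref{thm:gen} is now reduced to
\begin{equation}\label{eq:goal}
 \mS_3\lap N^2L^2/g=N^2LK .
\end{equation}

\subsection{Passing to lattices}
Expand the square in $\mS_3$, marking the second copy of each variable with a
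dash. We get a sum over the tuples
$\bt=(\ell_1,\ell_2,k,\ell_1',\ell_2',k')$ with
\begin{equation}\label{eq:cong}
 \ell_1\ell_2'\equiv\ell_1'\ell_2\pmod g,
\end{equation}
each of which determines $\rho$; over $\ba=(a_1,a_2,a_1',a_2')$, with weight
$\nu_\ba=\nu_{a_1}\bar{\nu_{a_2}}\,\bar{\nu_{a_1'}}\nu_{a_2'}$; and over $n_1,n_2$.
Note that $\sum|\nu_\ba|\le A^2$ and $\sum|\nu_\ba|^2=1$. To each $\bt$ we attach
\[
 r=\ell_1\ell_1',\qquad s=\ell_2\ell_2',\qquad
 w=(\ell_1,\ell_1')(\ell_2,\ell_2'),\qquad q=rs[k,k'],\qquad X=sN_1 ,
\]
and we set
\[
 h(\bt,\ba)=\vartheta(kb\ell_1'\ell_2'-k'b'\ell_1\ell_2).
\]
Here $(r,s)=(rs,\vartheta gkk')=1$. Also $|h(\bt,\ba)|\le H:=7|\vartheta|AL^3K$,
and $H\le X^2$ by \eqref{eq:wlog}. Finally, introduce the integers
$j=(\ell_1-\rho\ell_2)/g$ and $j'=(\ell_1'-\rho\ell_2')/g$.

\begin{lemma}[The lattice]\label{lem:change}
For given $\bt$ and $\ba$, the sum over $n_1,n_2$ equals
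\[
 \sum_{\substack{(c;d)\in\Lambda\textup{ primitive}\\ d/c\in I}}
 \Phi\Big(\frac cX\Big)e\Big(h(\bt,\ba)\frac{\bar d}c\Big),
\]
where $I\subset[-\rho/g,(5-\rho)/g]$ is an interval depending only on $\bt$, and
$\Lambda\subset\Z^2$ is defined by
\begin{equation}\label{eq:four}
 s\mid c,\qquad r\mid gd+\rho c,\qquad \ell_1'\ell_2'k\mid\ell_2'd-j'c,\qquad
 \ell_1\ell_2k'\mid\ell_2d-jc .
\end{equation}
If $\Lambda$ contains a primitive vector, then its index is $q$.
\end{lemma}
\begin{proof}
Make the invertible linear substitution $c=sn_2$, $d=(rn_1-\rho sn_2)/g$. The
definitions of $m$ and $m'$ give
\begin{equation}\label{eq:d}
 d=\ell_1'km+j'\ell_2n_2=\ell_1k'm'+j\ell_2'n_2 .
\end{equation}
The four quotients in \eqref{eq:four} are thus $n_2,n_1,m,m'$, and these are all
integers if and only if $(c;d)\in\Lambda$. By \eqref{eq:d}, we have $(c,d)=1$ if
and only if $(\ell_1'km,\ell_2n_2)=(\ell_1k'm',\ell_2'n_2)=1$. Since $(r,s)=1$,
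this is equivalent to the two copies of the coprimality condition in
\eqref{eq:star}. In that case $\bar m\equiv\ell_1'k\bar d\pmod{\ell_2n_2}$ and
$\bar{m'}\equiv\ell_1k'\bar d\pmod{\ell_2'n_2}$, which gives the stated phase.

The remaining conditions are homogeneous linear inequalities in $n_1,n_2$. As
$c>0$, they say that $d/c$ lies in an interval, whose location follows from
$0<rn_1/(sn_2)<5$.

Lastly, $(g,r)=(j,\ell_2)=(j',\ell_2')=1$. So the conditions in \eqref{eq:four}
define lattices of indices $s$, $r$, $\ell_1'\ell_2'|k|$ and $\ell_1\ell_2|k'|$.
The least common multiple of these is $q$, and Lemma~\ref{lem:lat} applies.
\end{proof}

\begin{lemma}[The frequencies]\label{lem:freq}
Fix $\bt$. Each value $h$ of $h(\bt,\ba)$ is taken at most $w$ times, and satisfies
$(h,rs)\le w^2$. Moreover, the terms with $h(\bt,\ba)=0$, summed over all $\bt$,
contribute $\lap N^2LK$ to $\mS_3$.
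\end{lemma}
\begin{proof}
We have $h\equiv-\vartheta s(ka_2\ell_1'-k'a_2'\ell_1)\pmod r$, with
$1\le a_2,a_2'\le A<L$. If $\ell_1\ne\ell_1'$, this shows that $(h,r)=1$ and that
$h$ determines $a_2$ and $a_2'$. If $\ell_1=\ell_1'$, then $h$ and $a_2$ determine
$a_2'$, which leaves at most $A<\ell_1$ pairs. The same reasoning applies modulo
$s$ to $a_1,a_1'$. This proves the first claim.

It also shows that $h=0$ forces $\ell_1=\ell_1'$ and $\ell_2=\ell_2'$, whence
$kb=k'b'$. Reducing modulo $\ell_1$ and $\ell_2$, we see that $b\ne0$ and that $b'$
determines $a_1',a_2'$. So each choice of $\ell_1,\ell_2,k,a_1,a_2$ leaves $\lap1$
choices for the dashed variables. Using
$2|\nu_\ba|\le|\nu_{a_1}\nu_{a_2}|^2+|\nu_{a_1'}\nu_{a_2'}|^2$ and symmetry, we
bound these terms by
\[
 \lap\sum_{\ell_1,\ell_2}\sum_{1\le|k|<K}
 \#\{n_1,n_2\le6N: gk\mid\ell_1n_1-\ell_2n_2\}
 \ll L^2\sum_{1\le|k|<K}\frac{N^2}{g|k|}\lap N^2LK.\qedhere
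\]
\end{proof}

\section{Using Poincar\'e series}

\subsection{A bound for one lattice}
This subsection is independent of Section~\ref{sec:red}. In it, the letters
$a,b,c,d$ denote matrix entries.

\begin{proposition}\label{prop:lattice}
Let $\Lambda\subset\Z^2$ be a lattice of index $q$, and $I\subset[-5,5]$ an
interval. Let $X,Z\ge1$ and $1\le H\le X^2$, and let $(\lambda_h)$ be a complex
sequence supported on $1\le|h|\le H$. Put
\[
 R=\max\big(X/\sqrt Z,\sqrt H\big),\qquad
 B=\|\lambda\|^2+\frac Rq\|\lambda\|_1\sum_h|\lambda_h|(h,q)^{1/2},\qquad
 \kappa=\sum_{\gamma\in\mE}\|\gamma\|^{-1},
\]
where $\mE$ is the set of
$\gamma=\begin{psmall}a&b\\c&d\end{psmall}\in\Gamma_\Lambda$ such that
$\|\gamma\|\le40Z$ and $|d-cx|\le2$ for some $x\in I$. Then
\begin{equation}\label{eq:lattice}
 \sum_h\lambda_h\sum_{\substack{(c;d)\in\Lambda\textup{ primitive}\\ d/c\in I}}
 \Phi\Big(\frac cX\Big)e\Big(h\frac{\bar d}c\Big)
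 \ll X^{1+o(1)}\sqrt{\kappa B}+\|\lambda\|_1\Big(1+\frac{R^2}q\Big).
\end{equation}
\end{proposition}

Write $\Gamma=\Gamma_0(q)$, $u_t=\begin{psmall}1&t\\0&1\end{psmall}$ and
$U=\{u_t:t\in\Z\}$. We shall use Poincar\'e series of the form
\begin{equation}\label{eq:poincare}
 P(\sigma)=\sum_{\gamma\in U\backslash\Gamma}f(\gamma\sigma),\qquad
 f=\sum_h\lambda_hf_h,\qquad
 f_h\begin{psmall}a&b\\c&d\end{psmall}
 =W_h\Big(\frac cR,\frac dR\Big)e\Big(\frac{ha}c\Big),
\end{equation}
where the $W_h$ are smooth and supported in $[\frac12,3]\times[-3,3]$. We have
$f_h(u_t\sigma)=e(ht)f_h(\sigma)$, and $f$ has compact support modulo $U$. So the
series is locally finite, and $P$ has compact support in $\Gamma\backslash G$.

\begin{lemma}[The norm of a Poincar\'e series]\label{lem:norm}
If $W_h\ll1$ for all $h$, then $\int_{\Gamma\backslash G}|P|^2\ll R^{2+o(1)}B$.
\end{lemma}
\begin{proof}
Unfolding turns the integral into
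$\sum_{\gamma\in U\backslash\Gamma}\int_{U\backslash G}f(\gamma\sigma)\bar{f(\sigma)}\,d\sigma$.
The terms $\gamma=\pm1$ give at most $2\int_{U\backslash G}|f|^2\ll R^2\|\lambda\|^2$,
by Parseval's identity in $a/c\in\R/\Z$.

The other cosets are represented exactly once by $u_{\bar d/c}\,\omega_c\,u_{d/c}\,u$,
where $\omega_c=\begin{psmall}0&-1/c\\c&0\end{psmall}$, $c$ is a nonzero multiple
of $q$, $d$ runs over the reduced residues modulo $c$, and $u\in U$. Unfold the sum
over $u$ and substitute $\sigma\mapsto u_{-d/c}\sigma$. This produces the factor
$e((h\bar d+h'd)/c)$, so these cosets contribute
\[
 \sum_{h,h'}\lambda_h\bar{\lambda_{h'}}\sum_{\substack{c\ne0\\ q\mid c}}
 S(h,h';|c|)\int_Gf_h(\omega_c\sigma)\bar{f_{h'}(\sigma)}\,d\sigma .
\]
On the support of the integrand, the bottom row of $\sigma$ is $O(R)$ and the top
row is $O(R/|c|)$. Left multiplication by $\mathrm{diag}(|c|^{1/2},|c|^{-1/2})$
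maps this set into a ball of radius $O(R|c|^{-1/2})$. Hence the integral is
$O(R^2/|c|)$, and it vanishes unless $c\ll R^2$. By Lemmas~\ref{lem:weil}
and~\ref{lem:div}, the sum over $c=\pm qi$ is
\[
 \ll R^{2+o(1)}\frac{(h,q)^{1/2}}{q^{1/2}}\sum_{i\ll R^2/q}\frac{(h,i)^{1/2}}{i^{1/2}}
 \ll R^{3+o(1)}\frac{(h,q)^{1/2}}q .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lattice}]
We may assume that $\Lambda$ contains a primitive vector, and take $\gamma_0$ from
Lemma~\ref{lem:lat}. The primitive vectors of $\Lambda$ are then the bottom rows of
the matrices $\gamma\gamma_0$ with $\gamma\in U\backslash\Gamma$. Put $Y=X/R$, so
that $1\le Y\le\sqrt Z$.

\emph{Step 1: the sum as a horocycle integral.}
Fix a smooth $\Psi\ge0$ supported in $[-1,1]$ with $\int\Psi=1$. Define $P$ by
\eqref{eq:poincare}, with $W_h(y,z)=\Phi(y)\Psi(z/y)$ for every $h$. For
$\sigma_x=\begin{psmall}1/Y&-xY\\0&Y\end{psmall}$, we have
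\[
 P(\gamma_0\sigma_x)=\sum_h\lambda_h\sum_{(c;d)\in\Lambda\text{ primitive}}
 \Phi\Big(\frac cX\Big)\Psi\Big(Y^2\Big(\frac dc-x\Big)\Big)
 e\Big(h\frac{\bar d}c\Big).
\]
The quantity $Y^2\int_I\Psi(Y^2(d/c-x))\,dx$ lies in $[0,1]$. It equals the
indicator of $d/c\in I$ unless $d/c$ is within $Y^{-2}$ of an endpoint of $I$. The
determinant of two vectors in $\Lambda$ is divisible by $q$, so the fractions $d/c$
that occur are spaced $\gg q/X^2$ apart. Therefore the left side of
\eqref{eq:lattice} equals
\begin{equation}\label{eq:horo}
 Y^2\int_IP(\gamma_0\sigma_x)\,dx+O\big(\|\lambda\|_1(1+R^2/q)\big).
\end{equation}

\emph{Step 2: Cauchy--Schwarz.}
Let $\chi(\sigma)=\meas\{x\in I:\sigma\in\gamma_0\sigma_x\Omega\}$ and
$\chi^*(\sigma)=\sum_{\gamma\in\Gamma}\chi(\gamma\sigma)$. By \eqref{eq:sob},
\begin{equation}\label{eq:cs}
 \int_I|P(\gamma_0\sigma_x)|\,dx\ll\sum_D\int_G\chi\,|DP|
 =\sum_D\int_{\Gamma\backslash G}\chi^*|DP|\le\|\chi^*\|_2\sum_D\|DP\|_2 ,
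\end{equation}
with norms in $L^2(\Gamma\backslash G)$. By \eqref{eq:der}, differentiating
$e(ha/c)$ gives either $0$ or the factor $-2\pi i(h/R^2)(R/c)^2$. Since
$|h|\le R^2$, each $DP$ is again of the form \eqref{eq:poincare} with $W_h\ll1$.
Thus $\|DP\|_2\ll R^{1+o(1)}\sqrt B$ by Lemma~\ref{lem:norm}.

\emph{Step 3: counting overlaps.}
Unfolding and conjugating by $\gamma_0$, we get
\[
 \|\chi^*\|_2^2=\sum_{\gamma\in\Gamma}\int_G\chi(\sigma)\chi(\gamma\sigma)\,d\sigma
 \ll\sum_{\gamma\in\Gamma_\Lambda}
 \meas\{(x;y)\in I^2:\sigma_y^{-1}\gamma\sigma_x\in\Omega\Omega^{-1}\}.
\]
For $\gamma=\begin{psmall}a&b\\c&d\end{psmall}$ one computes
\[
 \sigma_y^{-1}\gamma\sigma_x=
 \begin{pmatrix}a+cy&Y^2\big(b-ax+y(d-cx)\big)\\ c/Y^2&d-cx\end{pmatrix}.
\]
Suppose that this is within $\frac12$ of the identity. Then $|c|\le Z/2$, and the
other three entries give $\|\gamma\|\le25(1+|c|)$. In particular $\gamma\in\mE$.
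The condition $\frac12\le d-cx\le\frac32$ confines $x\in I$ to a set of measure
$\ll(1+|c|)^{-1}\ll\|\gamma\|^{-1}$. For each such $x$, the upper right entry
confines $y$ to an interval of length $O(Y^{-2})$. Hence
$\|\chi^*\|_2^2\ll\kappa/Y^2$.

By \eqref{eq:cs}, the first term in \eqref{eq:horo} is now
$\ll YR^{1+o(1)}\sqrt{\kappa B}$. Since $YR=X$, this proves \eqref{eq:lattice}.
\end{proof}

\subsection{Completing the proof}
We return to the notation of Section~\ref{sec:red}, and discard the tuples $\bt$
whose lattice has no primitive vector. To each remaining $\bt$ we shall apply
Proposition~\ref{prop:lattice}, with $\Lambda,I$ from Lemma~\ref{lem:change} and
\[
 \lambda_h=\sum_{\ba:\,h(\bt,\ba)=h}\nu_\ba\quad(h\ne0),\qquad
 Z=\frac qw=[\ell_1,\ell_1'][\ell_2,\ell_2'][k,k'] .
\]
Thus $Z,R,B,\mE,\kappa$ all depend on $\bt$. Each entry of $\bt$ divides $Z$, and
$Z\le q\ll L^6$, so the divisor bound gives
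\begin{equation}\label{eq:Z}
 \sum_\bt\frac1Z\lap1 .
\end{equation}
We need two further averages over $\bt$.

\begin{lemma}[Overlaps on average]\label{lem:kappa}
One has $\sum_\bt\kappa/Z\lap1$.
\end{lemma}
\begin{proof}
Matrices of trace $\pm2$ contribute $\lap1$, by Lemma~\ref{lem:count} and
\eqref{eq:Z}. Since $1/Z\ll\|\gamma\|^{-1}$ for $\gamma\in\mE$, the same lemma
reduces our task to showing that any other $\gamma\in\SL_2(\Z)$ with
$\|\gamma\|\ll L^6$ belongs to $\mE$ for only $\lap1$ tuples $\bt$.

Put $Q(v)=\det(v\gamma,v)$. The four lattices in \eqref{eq:four} contain the
vectors $(0;1)$, $(g;-\rho)$, $(\ell_2';j')$ and $(\ell_2;j)$, respectively. If
$\gamma\in\mE$, Lemma~\ref{lem:lat} therefore gives
\[
 s\mid Q(0;1),\qquad r\mid Q(g;-\rho),\qquad k\mid Q(\ell_2';j'),\qquad
 k'\mid Q(\ell_2;j).
\]
These four values are nonzero by Lemma~\ref{lem:count}. If $(c_\gamma;d_\gamma)$ is
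the bottom row of $\gamma$, then $Q(0;1)=c_\gamma$, so $|c_\gamma|\ge s>g$. The
definition of $\mE$ and the location of $I$ now give
$d_\gamma/c_\gamma=-\rho/g+O(1/g)$, which leaves $O(1)$ values of $\rho$. For each
of them, the divisor bound leaves $\lap1$ choices for the four primes. These
determine $j$ and $j'$, and there are then $\lap1$ choices for $k$ and $k'$.
\end{proof}

\begin{lemma}[GCD factors on average]\label{lem:gcd}
For each $\ba$, one has $\sum_\bt\big(h(\bt,\ba),[k,k']\big)^{1/2}Z^{-1/2}\lap LK^2$.
\end{lemma}
\begin{proof}
Fix the four primes, and with them the nonzero integers $b,b'$. Write
$k=k_0k_1$ and $k'=k_0k_1'$, where $k_0=(k,k')$. Reducing $h(\bt,\ba)/k_0$ modulo
$k_1$ and modulo $k_1'$ shows that
\[
 \frac{(h(\bt,\ba),[k,k'])}{[k,k']}
 =\frac{(\vartheta b',k_1)}{|k_1|}\cdot\frac{(\vartheta b,k_1')}{|k_1'|}.
\]
By Lemma~\ref{lem:div}, the square root of this sums over $k,k'$ to
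$\lap\sum_{k_0<K}K/k_0\lap K$.

It remains to sum $(w/rs)^{1/2}\le\sqrt w/L^2$ over the primes. By
\eqref{eq:cong}, any three of them leave $O(K)$ choices for the fourth. So there
are $O(L^3K)$ quadruples with $w=1$, $O(L^2K)$ with $w\asymp L$, and $O(L^2)$ with
$w\asymp L^2$. The sum over the primes is thus $O(LK)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Since $\|\lambda\|_1\le A^2$, Lemmas~\ref{lem:change} and~\ref{lem:freq} and
Proposition~\ref{prop:lattice} yield
\begin{equation}\label{eq:final}
 \mS_3\lap N^2LK+NL^2\sum_\bt\sqrt{\kappa B}+A^2\sum_\bt\Big(1+\frac{R^2}q\Big).
\end{equation}
We have $R^2\ll N^2L^4/Z+H$, $q\ge\max(L^4,Z)$ and $Z\ll N$. Hence
$1+R^2/q\ll(N^2+H)/Z$. By \eqref{eq:Z} and \eqref{eq:small}, the last term of
\eqref{eq:final} is
\[
 \lap A^2N^2+|\vartheta|A^3L^3K\ll N^2LK .
\]

For the middle term, Lemma~\ref{lem:freq} gives $\|\lambda\|^2\le w$ and
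$(h,q)^{1/2}\le w\,(h,[k,k'])^{1/2}$ whenever $\lambda_h\neq0$. As $q=wZ$, it
follows that
\[
 ZB\le q+A^2R\sum_\ba|\nu_\ba|\,\big(h(\bt,\ba),[k,k']\big)^{1/2}.
\]
The last two hypotheses in \eqref{eq:hyp} give
\[
 R\sqrt Z\ll NL^2+(|\vartheta|A)^{1/2}L^5\ll\frac{N^2}{A^4L^3}.
\]
There are $O(L^4K^2)$ tuples $\bt$. Using Lemma~\ref{lem:gcd} and then $L^6\ll N$,
we obtain
\[
 \sum_\bt ZB\lap L^{10}K^2+A^4\cdot\frac{N^2}{A^4L^3}\cdot LK^2\ll\frac{N^2K^2}{L^2}.
\]
Cauchy--Schwarz and Lemma~\ref{lem:kappa} now show that
\[
 \sum_\bt\sqrt{\kappa B}\le\Big(\sum_\bt\frac\kappa Z\Big)^{1/2}
 \Big(\sum_\bt ZB\Big)^{1/2}\lap\frac{NK}L .
\]
So \eqref{eq:final} gives \eqref{eq:goal}. Then $|\mS_2|\lap NL$ by
Proposition~\ref{prop:second}, and $|\mS_1|^2\lap N^2/L$ by
Proposition~\ref{prop:first}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bi}]
Take $A=1$, $\vartheta=a$ and $L=N^{1/6}$ in Theorem~\ref{thm:gen}. The last
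condition in \eqref{eq:hyp} becomes $|a|\ll N^{4/3}$, and the others are clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
Take $\vartheta=1$ and $L=\min(N^{1/6},N^{1/5}A^{-4/5})$. Since $A\ll N^{1/14}$, we
have $L\gg N^{1/7}$ and $A^9L^{16}\ll N^{9/14+8/3}\le N^4$. Thus \eqref{eq:hyp}
holds, and $N/\sqrt L=\max(N^{11/12},N^{9/10}A^{2/5})$.
\end{proof}

\end{document}
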